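\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathscr U}
\newcommand{\curE}{\mathscr E}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Bounds on the heat transfer rate via an explicit supersolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A layer of incompressible fluid is heated uniformly, insulated below and cooled above.
  Iyer and Van used probabilistic methods to estimate how small its temperature can be made by steady stirring with a velocity field of $L^p$ norm at most~$\U$.
  We give a short proof of their theorem by writing down a flow and a supersolution in closed form.
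  The verification reduces to two inequalities between polynomials in one variable.
  The proof also removes the logarithm and the arbitrarily small loss of exponent from their upper bounds.
  In particular, under a kinetic energy constraint the maximum temperature can be made $O(1/\U)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Stirring helps a heat exchanger by bringing warm fluid close to a cold wall, where diffusion can remove the heat.
It is natural to ask how much cooling can be obtained from a flow of a given strength.
We consider this question for a steady, uniformly heated layer in which temperature is a passive scalar.

The fluid occupies the strip $S = \R \times (0,1)$, with coordinates $(x,y)$.
All functions and vector fields on $S$ are $2$-periodic in $x$, and their norms are taken over $\Omega = (0,2) \times (0,1)$.
The velocity $v = (v_1, v_2)$ satisfies
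\begin{equation}\label{e:incomp}
  \nabla \cdot v = 0 \quad\text{in } S\,,
  \qquad
  v_2 = 0 \quad\text{on } \partial S\,,
\end{equation}
and the temperature $T = T^v$ solves
\begin{equation}\label{e:T}
  LT := -\frac12 \Delta T + v \cdot \nabla T = 1 \quad\text{in } S\,,
  \qquad
  T(x,1) = 0\,,
  \qquad
  \partial_y T(x,0) = 0\,.
\end{equation}
For $j \in \{0,1\}$ and $p, q \in [1,\infty]$, the quantity of interest is
\begin{equation*}
  \mathcal E^{j,p}_q(\U)
  := \inf \bigl\{ \norm{T^v}_{L^q} :
    v \text{ satisfies \eqref{e:incomp} and } \norm{v}_{W^{j,p}} \leq \U \bigr\}\,.
\end{equation*}
When $j = 0$ and $p = 2$ the constraint is on the kinetic energy, and $\U$ is the P\'eclet number.

Marcotte, Doering, Thiffeault and Young~\cite{MDTY} studied the energy constrained problem in a disk.
Their matched asymptotics predict that thin convection rolls bring the mean temperature down to $O(1/\U)$.
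In the strip, Iyer and Van~\cite{IV} proved that for large $\U$, every $q \in [1,\infty]$ and every $\mu > 0$,
\begin{equation}\label{e:IV}
  \mathcal E^{0,\infty}_q(\U) \geq \frac{1}{C\U}\,,
  \qquad
  \mathcal E^{0,p}_q(\U) \leq
  \begin{cases}
    C\, \U^{-1} \ln \U & p \in [1,2)\,,\\[2pt]
    C_\mu\, \U^{-\frac{2p}{3p-2} + \mu} \ln \U & p \in [2,\infty]\,.
  \end{cases}
\end{equation}
They obtain the upper bounds by representing $T$ as a mean exit time, and following the diffusion through the different parts of a roll with tube estimates based on the Girsanov theorem.
Tobasco~\cite{Tobasco} later proved the $O(1/\U)$ bound for the mean temperature in the disk, using a variational principle related to that of~\cite{DT}.
That principle controls $\int |\nabla T|^2$, which is proportional to $\int T$, and does not give the case $q = \infty$.

Our aim is to give an elementary proof of~\eqref{e:IV}, in the following stronger form.

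\begin{theorem}\label{t:energy}
  There is an absolute constant $C$ such that for all $p, q \in [1,\infty]$ and all $\U \geq C$ we have
  \begin{equation}\label{e:lower}
    \mathcal E^{0,\infty}_q(\U) \geq \frac{1}{C\U}\,,
  \end{equation}
  and
  \begin{equation}\label{e:upper}
    \mathcal E^{0,p}_q(\U) \leq
    \begin{cases}
      C\, \U^{-1} & p \in [1,2]\,,\\[2pt]
      C\, \U^{-\frac{2p}{3p-2}} & p \in [2,\infty]\,.
    \end{cases}
  \end{equation}
\end{theorem}

Here and below, exponents at $p = \infty$ are understood as limits.
It was suggested in~\cite{IV} that hyperbolic stagnation points make the logarithm in~\eqref{e:IV} unavoidable when $q = \infty$.
Theorem~\ref{t:energy} shows that it can be removed.
We make no claim that the exponents in~\eqref{e:upper} are optimal.
For $2 < p < \infty$ and $q < \infty$, the better bound $C/\U$ is announced in~\cite{IV} and attributed there to Doering and Tobasco.
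For $p = 2$, the lower bounds we know of are far from $1/\U$; see~\cite{BF} for one of order $\U^{-2}\ln^2 \U$ in the disk.

The flows we use come from~\cite{MDTY} in two respects: the stream function has a single Fourier mode along the wall, and the rolls have width of order $\U^{-1/2}$ and boundary layers of thickness of order $\U^{-1}$ when $p = 2$.
(See also~\cite{HCD} for transport between parallel walls.)
The ansatz in~\cite{MDTY} takes the oscillating part of the temperature to have the same profile as the stream function, and this leads to a nonlinear boundary value problem.
We let the two profiles differ and ask only for a supersolution.
Supersolutions are a familiar tool for exit times in cellular flows~\cite{IN,IV}.
What makes the present argument short is that one function, of the form
\begin{equation*}
  \text{constant} - g(y)(1 - \cos kx)\,,
\end{equation*}
works in the entire strip, so that no regions have to be treated separately or matched.

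The same flows also give a bound under an enstrophy type constraint.

\begin{proposition}\label{p:enstrophy}
  There is an absolute constant $C$ such that for all $p, q \in [1,\infty]$ and all $\curE \geq C$ we have
  \begin{equation*}
    \mathcal E^{1,p}_q(\curE) \leq C \curE^{-\frac{2p}{5p-2}} \leq C \curE^{-2/5}\,.
  \end{equation*}
\end{proposition}

The corresponding bound in~\cite{IV} is $C \curE^{-2/5} |\ln \curE|^{13}$.
For $p = 2$ and $q = 1$ in the disk, the branching flows of~\cite{Tobasco} achieve the faster rate $\curE^{-2/3} \ln^{4/3} \curE$.

\subsection*{Plan of the paper}
Section~\ref{s:lower} contains the proof of~\eqref{e:lower}.
In Section~\ref{s:upper} we define the flows, and deduce~\eqref{e:upper} and Proposition~\ref{p:enstrophy} from a pointwise bound on their temperature (Proposition~\ref{p:rolls}).
That bound is proved in Section~\ref{s:super}.
Our only tool is the standard comparison principle, whose proof is recalled in Appendix~\ref{s:comparison}.

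\section{Lower bound}\label{s:lower}

The lower bound concerns bounded velocity fields, and the upper bounds will use smooth ones.
We therefore need the comparison principle only for bounded $v$.

\begin{lemma}\label{l:comparison}
  Let $v \in L^\infty$ satisfy~\eqref{e:incomp}, and let $W \in C^2(\bar S)$ be $2$-periodic in~$x$.
  If
  \begin{equation*}
    LW \geq 1 \quad\text{a.e.\ in } S\,,
    \qquad
    W(x,1) \geq 0\,,
    \qquad
    \partial_y W(x,0) \leq 0\,,
  \end{equation*}
  then $T^v \leq W$.
  If all three inequalities are reversed, then $T^v \geq W$.
  In particular $T^v \geq 0$.
\end{lemma}

The following argument is the one in~\cite{IV}, with a quadratic in place of their exponential subsolution.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:energy}]
  Suppose $\norm{v}_{L^\infty} \leq \U$ and $\U \geq 1$.
  The function $W = (1 - y^2)/(3\U)$ satisfies both boundary conditions in~\eqref{e:T}, and
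  \begin{equation*}
    LW = \frac{1 - 2y v_2}{3\U} \leq 1\,.
  \end{equation*}
  Hence $T^v \geq W$.
  Since $|\Omega| = 2$, H\"older's inequality gives
  \begin{equation*}
    \norm{T^v}_{L^q} \geq \frac12 \int_\Omega W = \frac{2}{9\U}\,.
    \qedhere
  \end{equation*}
\end{proof}

\section{Upper bounds for energy and enstrophy constrained flows}\label{s:upper}

Given an integer $m \geq 1$, set
\begin{equation*}
  k = \pi m\,,
  \qquad
  n = 100 m^2\,,
  \qquad
  a(y) = 1 + 2y - (1-y)^n - 3y^n\,,
\end{equation*}
and define
\begin{equation}\label{e:v}
  v(x,y) = \frac12 \bigl( -k\, a'(y) \sin kx \,,\; k^2 a(y) \cos kx \bigr)\,.
\end{equation}
This field is smooth, $2$-periodic in $x$ and divergence free.
Since $a(0) = a(1) = 0$, it satisfies~\eqref{e:incomp}.
It consists of rolls of width $1/m$, with a layer of thickness about $1/n$ at each wall.
Note that $a$ is concave on $[0,1]$, and that
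\begin{equation}\label{e:aRange}
  0 \leq a \leq 3 \quad\text{on } [0,1]\,.
\end{equation}
The main estimate is the following.

\begin{proposition}\label{p:rolls}
  For every integer $m \geq 1$, the flow~\eqref{e:v} satisfies
  \begin{equation*}
    0 \leq T^v \leq \frac{3}{m^2}\,.
  \end{equation*}
\end{proposition}

We prove this in the next section.
To obtain the upper bounds from it, we only need to compute the size of~$v$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:energy}]
  By concavity, $a'$ decreases from $n + 2$ to $2 - 3n$.
  Thus $\norm{a'}_{L^\infty} \leq 3n$ and $\norm{a'}_{L^1} = 2 \max a \leq 6$, where norms of functions of $y$ are taken over $(0,1)$.
  Interpolating gives $\norm{a'}_{L^p} \leq 6 n^{1 - 1/p}$, and so
  \begin{equation*}
    \norm{v}_{L^p} \leq C \bigl( k^2 + k n^{1 - 1/p} \bigr) \leq C_0 m^\sigma\,,
    \qquad\text{where}\quad
    \sigma = \max \Bigl\{ 2,\, 3 - \frac2p \Bigr\}
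  \end{equation*}
  and $C_0 \geq 1$ is an absolute constant.

  For $\U \geq C_0$, let $m$ be the integer part of $(\U/C_0)^{1/\sigma}$.
  Then $\norm{v}_{L^p} \leq \U$ and $m \geq \frac12 (\U/C_0)^{1/\sigma}$.
  Proposition~\ref{p:rolls} now yields
  \begin{equation}\label{e:scaling}
    \norm{T^v}_{L^q} \leq 2 \norm{T^v}_{L^\infty} \leq \frac{6}{m^2} \leq 24\, C_0\, \U^{-2/\sigma}\,.
  \end{equation}
  The exponent $2/\sigma$ equals $1$ for $p \leq 2$ and $2p/(3p-2)$ for $p \geq 2$, which proves~\eqref{e:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:enstrophy}]
  We have $\norm{a''}_{L^1} = a'(0) - a'(1) = 4n$ and $\norm{a''}_{L^\infty} \leq 4n^2$, so $\norm{a''}_{L^p} \leq 4 n^{2 - 1/p}$.
  Therefore
  \begin{equation*}
    \norm{v}_{W^{1,p}}
    \leq C \bigl( k^3 + k^2 n^{1 - 1/p} + k n^{2 - 1/p} \bigr)
    \leq C m^{5 - 2/p}\,.
  \end{equation*}
  The argument leading to~\eqref{e:scaling} now applies with $\sigma = 5 - 2/p$, and with $\curE$ in place of~$\U$.
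\end{proof}

\section{Temperature in thin rolls (proof of Proposition~\ref{p:rolls})}\label{s:super}

Warm fluid rises along the lines $\cos kx = 1$, and cold fluid sinks along the lines $\cos kx = -1$.
We will use a supersolution that is constant on the rising lines.
A direct computation then reduces the inequality $LW \geq 1$ to two conditions in the variable $y$, one for each family of lines.

Define
\begin{equation*}
  r(y) = 1 - (1-y)^n + n y^{n-1}\,,
  \qquad
  g(y) = \exp \Bigl( \int_0^y r(s)\, ds \Bigr)\,.
\end{equation*}
Since $r \geq 0$ on $[0,1]$, $\int_0^1 r \leq 2$ and $r(0) = 0$, we have
\begin{equation}\label{e:g}
  1 \leq g \leq e^2 \quad\text{on } [0,1]\,,
  \qquad
  g'(0) = 0\,.
\end{equation}
The two conditions are as follows.

\begin{lemma}\label{l:poly}
  On $[0,1]$ we have
  \begin{equation*}
    ar \geq 1 - \frac{r'}{k^2}
    \qquad\text{and}\qquad
    2a' - ar \geq 1 - \frac{r'}{k^2}\,.
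  \end{equation*}
\end{lemma}

We first show how the lemma gives the proposition.

\begin{proof}[Proof of Proposition~\ref{p:rolls}]
  Write $c = \cos kx$, and let
  \begin{equation*}
    W(x,y) = \frac{2}{k^2} \bigl( 2e^2 - g(y)(1 - c) \bigr)\,.
  \end{equation*}
  By~\eqref{e:g}, we have $0 \leq W \leq 4e^2/k^2$ and $\partial_y W(x,0) = 0$.
  Using $g' = rg$, $g'' = (r' + r^2) g$ and $\sin^2 kx = (1-c)(1+c)$, we compute
  \begin{align*}
    -\frac12 \Delta W &= g \Bigl( c + (1-c)\, \frac{r' + r^2}{k^2} \Bigr)\,,\\
    v \cdot \nabla W &= g\, (1-c) \bigl( (1+c) a' - c\, ar \bigr)\,.
  \end{align*}
  The last factor is a convex combination of the two quantities in Lemma~\ref{l:poly}:
  \begin{equation*}
    (1+c) a' - c\, ar
    = \frac{1-c}{2}\, ar + \frac{1+c}{2}\, (2a' - ar)
    \geq 1 - \frac{r'}{k^2}\,.
  \end{equation*}
  Adding the two identities therefore gives
  \begin{equation*}
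    LW \geq g \Bigl( c + (1-c) \Bigl( 1 + \frac{r^2}{k^2} \Bigr) \Bigr) \geq g \geq 1\,.
  \end{equation*}
  By Lemma~\ref{l:comparison}, $0 \leq T^v \leq W \leq 4e^2/(\pi^2 m^2) \leq 3/m^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:poly}]
  Put $\alpha = (1-y)^n$ and $\beta = n y^{n-1}$.
  Since $y^n \leq \beta$, the definitions of $a$ and $r$ give
  \begin{equation*}
    a \geq 1 - \alpha - 3\beta\,,
    \qquad
    a' \geq 2 - 3\beta\,,
    \qquad
    1 - \alpha \leq r \leq 1 + \beta\,.
  \end{equation*}
  Together with~\eqref{e:aRange}, these imply
  \begin{align*}
    ar &\geq a(1 - \alpha) \geq a - 3\alpha \geq 1 - 4\alpha - 3\beta\,,\\
    2a' - ar &\geq 4 - 6\beta - 3(1 + \beta) = 1 - 9\beta\,.
  \end{align*}
  Both right hand sides are at least $1 - 9(\alpha + \beta)$.
  Finally, since $n - 1 \geq 99 m^2 \geq 9k^2$,
  \begin{equation*}
    r' = n(1-y)^{n-1} + n(n-1) y^{n-2}
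    \geq (n-1)(\alpha + \beta)
    \geq 9k^2 (\alpha + \beta)\,.
    \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The choice of $a$ and $r$ can be understood as follows.
  Away from the walls $a \approx 1 + 2y$ and $r \approx 1$, and the two conditions become $1 + 2y \geq 1$ and $3 - 2y \geq 1$.
  The powers of $y$ and $1-y$ in $a$ are there to enforce $a(0) = a(1) = 0$.
  The errors they create are absorbed by $r'/k^2$, thanks to the corresponding powers in~$r$, and these change $\int_0^1 r$ by only a bounded amount.

  The flow~\eqref{e:v} does have hyperbolic stagnation points on both walls.
  Heuristically, they cost no logarithm because the vertical speed is already of order $k^2$ at distance $1/n$ from a wall, and diffusion covers that distance in time of order $n^{-2} \ll k^{-2}$.
\end{remark}

\appendix
\section{The comparison principle}\label{s:comparison}

Let $X$ be the space of $x$-periodic $H^1$ functions on $S$ that vanish on $\{y = 1\}$.
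For bounded $v$, condition~\eqref{e:incomp} means that $\int_\Omega v \cdot \nabla \zeta = 0$ for every $x$-periodic $\zeta \in W^{1,1}$.
Taking $\zeta = \phi^2/2$ shows that the bilinear form
\begin{equation*}
  B(u, \phi) = \int_\Omega \Bigl( \frac12 \nabla u \cdot \nabla \phi + (v \cdot \nabla u)\, \phi \Bigr)
\end{equation*}
satisfies $B(\phi,\phi) = \frac12 \int_\Omega |\nabla \phi|^2$ for $\phi \in X$.
By the Poincar\'e inequality and the Lax--Milgram theorem, there is a unique $T^v \in X$ with $B(T^v, \phi) = \int_\Omega \phi$ for all $\phi \in X$.
This is the solution of~\eqref{e:T}.

\begin{proof}[Proof of Lemma~\ref{l:comparison}]
  Since $W(x,1) \geq 0$, the function $\phi = (T^v - W)^+$ belongs to~$X$.
  Integrating by parts,
  \begin{equation*}
    B(W, \phi)
    = \int_\Omega (LW)\, \phi - \frac12 \int_0^2 \partial_y W(x,0)\, \phi(x,0)\, dx
    \geq \int_\Omega \phi
    = B(T^v, \phi)\,.
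  \end{equation*}
  Hence $\frac12 \int_\Omega |\nabla \phi|^2 = B(\phi,\phi) = B(T^v - W, \phi) \leq 0$, and so $\phi = 0$.
  When the inequalities are reversed, the same argument applies with $\phi = (W - T^v)^+$.
  Taking $W = 0$ in that case gives $T^v \geq 0$.
\end{proof}

\end{document}
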